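\documentclass[preprint,12pt]{elsarticle}

\usepackage[mathcal]{euscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pat}{Pat}
\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\begin{frontmatter}

\title{K\H{o}nig = bounded Ramsey \\ \Large A compactness lemma without local finiteness}
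\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the small categories over which every diagram of finite nonempty sets has a solution: they are the confluent categories with the Ramsey property for colorings with boundedly many patterns. This removes local finiteness from a theorem of Hadek and answers his question. The equivalence holds separately for each bound on the sizes of the sets. We then show that no finitary Ramsey property could replace ours: the class in question is not definable in $L_{\infty,\omega}$, its countable members form a complete coanalytic set, and membership of one explicit category is equivalent to the failure of the continuum hypothesis. Finally, we extend the compactness lemma from finite sets to homotopy coherent diagrams of spaces with finite homotopy groups.
\end{abstract}

\end{frontmatter}

\section{Introduction}

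How much of K\H{o}nig's infinity lemma \cite{Konig} survives when the shape of a diagram has infinitely many arrows between two objects? Call a category $\cat C$ \emph{K\H{o}nig} if every diagram $\cat C\op\to\Set$ of finite nonempty sets has a solution, that is, a nonempty limit. The classical lemma says that the poset $(\NN,\leq)$ is K\H{o}nig. For \emph{locally finite} categories, those whose hom-sets are all finite, Hadek found a complete description.

\begin{thm}[Hadek {\cite[Theorem~1.2]{Hadek}}]
\label{thm:hadek}
A small, locally finite category is K\H{o}nig if and only if it is confluent and Ramsey.
\end{thm}

Without local finiteness this is false, and Hadek asks whether the Ramsey property can be adapted so that it becomes true \cite[footnote to Definition~2.9]{Hadek}. We show that it can. A coloring $\hom(A,C)\xrightarrow{\chi}N$ can be restricted along any arrow $X\to C$ to a coloring of $\hom(A,X)$, which we call a \emph{pattern} of $\chi$ on $X$. Given a \emph{bound} $s(X)\in\{2,3,\dots,\infty\}$ for every object $X$, we say that $\cat C$ is \emph{$s$-Ramsey} if it has Ramsey witnesses for finite sets of arrows and for colorings with at most $s(X)$ patterns on each $X$; see Definition~\ref{def:ramsey}. It is \emph{boundedly Ramsey} if this holds for all bounds with finite values. For locally finite categories this is the usual Ramsey property.

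\begin{thm}
\label{thm:main}
For every small category $\cat C$, the following are equivalent:
\begin{enumerate}
\item $\cat C$ is K\H{o}nig;
\item $\cat C$ is confluent and boundedly Ramsey.
\end{enumerate}
\end{thm}

In fact the two sides match one bound at a time, with no loss in the bound. This refines Theorem~\ref{thm:hadek} in the locally finite case as well.

\begin{thm}
\label{thm:bounds}
For every small category $\cat C$ and every bound $s$, the following are equivalent:
\begin{enumerate}
\item every diagram $\cat D$ of nonempty compact Hausdorff spaces of shape $\cat C\op$ with $|\cat D_X|\leq s(X)$ for all $X$ has a solution;
\item $\cat C$ is confluent and $s$-Ramsey;
\item $\cat C$ is confluent and $s$-Ramsey for two colors.
\end{enumerate}
\end{thm}

The value $\infty$ imposes no restriction. The extreme case $s\equiv\infty$ is a categorical form of the correspondence between Ramsey properties and extreme amenability \cite{KPT}. In that context, asking only for finitely many embeddings to be monochromatic is an established way to handle structures that are not locally finite; see \cite{KP,MP}. The resulting finitary Ramsey property is too strong for Theorem~\ref{thm:main}, by Example~\ref{ex:groups}. Ramsey properties for restricted classes of colorings were related to fixed point properties by Nguyen Van Th\'e \cite{NVT}, and counting patterns is modeled on the Myhill--Nerode theorem \cite{Nerode}.

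We prove both theorems in Section~\ref{sec:proof}. One might hope for a simpler answer to Hadek's question, which speaks only about finite configurations of arrows and does not quantify over all bounds. In Section~\ref{sec:complexity} we rule this out. Recall that $L_{\infty,\omega}$ is first-order logic with arbitrary infinite conjunctions and disjunctions.

\begin{thm}
\label{thm:complexity}
\leavevmode
\begin{enumerate}
\item There are two small categories satisfying the same sentences of $L_{\infty,\omega}$, exactly one of which is K\H{o}nig.
\item The countable K\H{o}nig categories form a complete coanalytic set. In particular, this set is neither Borel nor analytic.
\item There is an explicitly defined small category which is K\H{o}nig if and only if the continuum hypothesis fails.
\end{enumerate}
All three statements hold already among categories with the joint embedding and amalgamation properties in which every arrow is a monomorphism.
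\end{thm}

In Section~\ref{sec:coherent} we strengthen the conclusion of Theorem~\ref{thm:hadek}, replacing finite sets by finite groupoids and their higher analogues. Say that a space has \emph{finite homotopy} if it has finitely many components and all its homotopy groups, at all base points, are finite.

\begin{thm}
\label{thm:coherent}
A small, locally finite category $\cat C$ is confluent and Ramsey if and only if every homotopy coherent diagram of shape $\cat C\op$ consisting of nonempty spaces with finite homotopy has a nonempty homotopy limit.
\end{thm}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Diagrams and Confluence}

We follow the notation of \cite{Hadek}. Shapes of diagrams are small categories; essentially small ones are covered by passing to a skeleton. We let $\NN=\{0,1,2,\dots\}$.

\begin{defin}
A \emph{diagram} is a functor $\cat D:\cat C\op\to\Set$. We write $\cat D_X$ for its value at an object $X$ and $\cat D_Y\xrightarrow{\cat D_f}\cat D_X$ for its value at an arrow $X\xrightarrow{f}Y$. A \emph{solution} is a family of elements $x_X\in\cat D_X$ with $\cat D_f(x_Y)=x_X$ for every such arrow. A diagram is \emph{compact} if each $\cat D_X$ is a nonempty compact Hausdorff space and each $\cat D_f$ is continuous.
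\end{defin}

Diagrams of finite nonempty sets are compact for the discrete topology.

\begin{defin}[\cite{Hadek}]
Two objects are \emph{connected} if a zigzag of arrows joins them. A category is \emph{confluent} if any two connected objects have arrows to a common object.
\end{defin}

By induction, any finitely many objects in one connected component of a confluent category have arrows to a common object.

\subsection{Patterns and the Ramsey Property}

For an arrow $X\xrightarrow{g}C$, let $g_*:\hom(A,X)\to\hom(A,C)$ be the map $f\mapsto g\circ f$. Sets of colors are always finite and nonempty.

\begin{defin}
A \emph{bound} on $\cat C$ is a function $s$ from the objects of $\cat C$ to $\{2,3,\dots\}\cup\{\infty\}$. It is \emph{finite} if it omits the value $\infty$. By convention, $|S|\leq\infty$ holds for every set $S$. The set of \emph{patterns} of a coloring $\hom(A,C)\xrightarrow{\chi}N$ on an object $X$ is
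$$
\Pat_X(\chi):=\{\chi\circ g_*\mid X\xrightarrow{g}C\}\subseteq N^{\hom(A,X)}.
$$
We call $\chi$ \emph{$s$-bounded} if $|\Pat_X(\chi)|\leq s(X)$ for all objects $X$.
\end{defin}

\begin{defin}
\label{def:ramsey}
A category $\cat C$ is \emph{$s$-Ramsey} if for all objects $A,B$, every finite set $F\subseteq\hom(A,B)$ and every set of colors $N$ there is an object $C$, called a \emph{witness}, with the following property: for every $s$-bounded coloring $\hom(A,C)\xrightarrow{\chi}N$ there is an arrow $B\xrightarrow{g}C$ such that $\chi\circ g_*$ is constant on $F$.

If this is only required for $N=\{0,1\}$, then $\cat C$ is \emph{$s$-Ramsey for two colors}. We call $\cat C$ \emph{boundedly Ramsey} if it is $s$-Ramsey for every finite bound $s$, and \emph{finitarily Ramsey} if it is $s$-Ramsey for $s\equiv\infty$.
\end{defin}

The usual \emph{Ramsey property} asks for witnesses for $F=\hom(A,B)$ and all colorings. Thus
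$$
\text{Ramsey}\ \Longrightarrow\ \text{finitarily Ramsey}\ \Longrightarrow\ \text{boundedly Ramsey}.
$$
For locally finite categories the three properties coincide. Indeed, one may take $F=\hom(A,B)$, and for fixed $A$ and $N$ every coloring $\hom(A,C)\to N$ is $s$-bounded for the finite bound $s(X)=\max(2,|N|^{|\hom(A,X)|})$. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:hadek}. The next two examples show that both of our changes to the Ramsey property are needed.

\begin{exam}
\label{ex:groups}
View a group as a category with one object. A solution of a diagram is then a fixed point of an action, so a group is K\H{o}nig if and only if it has no proper subgroup of finite index. In particular $(\QQ,+)$ is K\H{o}nig. The patterns of a coloring of $\QQ$ are its translates, and no translate of $q\mapsto\lfloor q\rfloor\bmod 2$ is constant on $F=\{0,1\}$. So $\QQ$ is not finitarily Ramsey.
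\end{exam}

\begin{exam}
Add to the poset $C_0<C_1<\cdots$ an object $A$ with $\hom(A,C_n)=\{n,n+1,\dots\}$ and no incoming arrow except $\id_A$. Let the composite of $k\in\hom(A,C_m)$ with $C_m\to C_n$ be $\max(k,n)$. Any finitely many parallel arrows become equal after composing with a suitable arrow, so this confluent category is finitarily Ramsey. On the other hand, the parity coloring of $\hom(A,C_n)$ has at most two patterns on each object, and its only pattern on $C_0$ is not constant. So there is no witness for the infinite set $F=\hom(A,C_0)$, even for $s\equiv2$.
\end{exam}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:bounds}}
\label{sec:proof}

\subsection{Ramsey implies K\H{o}nig}

A \emph{subdiagram} of a compact diagram $\cat D$ is a family of nonempty closed sets $\cat E_X\subseteq\cat D_X$ with $\cat D_f(\cat E_Y)\subseteq\cat E_X$ for all arrows $X\xrightarrow{f}Y$. We call $\cat D$ \emph{minimal} if it has no subdiagram other than itself. By compactness, the intersection of a chain of subdiagrams is a subdiagram. So every compact diagram has a minimal subdiagram, by Zorn's lemma.

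The following is a version of the familiar link between minimality and the expansion property; compare \cite{KPT} and \cite[Section~4.2]{Hadek}.

\begin{lem}
\label{lem:minimal}
Let $\cat D$ be a minimal compact diagram and let $Z$ be a proper closed subset of $\cat D_A$. Then there are an object $X$ and a finite nonempty set $F\subseteq\hom(A,X)$ such that for every $y\in\cat D_X$ some $f\in F$ satisfies $\cat D_f(y)\notin Z$.
\end{lem}

\begin{proof}
Consider the closed sets
$$
\cat E_X:=\{y\in\cat D_X\mid \cat D_f(y)\in Z\text{ for all }A\xrightarrow{f}X\}.
$$
For $X\xrightarrow{h}Y$ we have $\cat D_h(\cat E_Y)\subseteq\cat E_X$, because $\cat D_f\circ\cat D_h=\cat D_{h\circ f}$. Also $\cat E_A\subseteq Z\neq\cat D_A$. By minimality, some $\cat E_X$ is empty. As $\cat D_X$ is compact and nonempty, a finite nonempty family of the closed sets $\cat D_f^{-1}(Z)$ already has empty intersection.
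\end{proof}

\begin{prop}[Ramsey $\Rightarrow$ K\H{o}nig]
\label{prop:sufficient}
Let $\cat C$ be confluent and $s$-Ramsey for two colors. Then every compact diagram $\cat D$ with $|\cat D_X|\leq s(X)$ for all $X$ has a solution.
\end{prop}

\begin{proof}
Subdiagrams obey the same bound, so we may assume that $\cat D$ is minimal. It suffices to show that every $\cat D_A$ is a single point.

Suppose that $\cat D_A$ has two points. Taking complements of disjoint open neighborhoods of them, write $\cat D_A=Z_0\cup Z_1$ with $Z_0,Z_1$ proper closed subsets. Fix a map $c:\cat D_A\to\{0,1\}$ with $z\in Z_{c(z)}$ for all $z$. For $i=0,1$, apply Lemma~\ref{lem:minimal} to $Z_i$ to obtain $X_i$ and $F_i\subseteq\hom(A,X_i)$. Both objects $X_i$ receive an arrow from $A$, so confluence gives arrows
$$
X_0\xrightarrow{h_0}B\xleftarrow{h_1}X_1 .
$$
Let $C$ be a witness for $A$, $B$, two colors and the finite set
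$$
F:=\{h_i\circ f\mid i\in\{0,1\},\ f\in F_i\}.
$$
As in \cite[Example~2.10]{Hadek}, a point $x\in\cat D_C$ defines a coloring
$$
\chi:\hom(A,C)\to\{0,1\},\qquad f\mapsto c(\cat D_f(x)).
$$
For any arrow $X\xrightarrow{g}C$ we have $(\chi\circ g_*)(f)=c(\cat D_f(\cat D_g(x)))$. Thus the pattern $\chi\circ g_*$ is determined by the point $\cat D_g(x)\in\cat D_X$, and $\chi$ is $s$-bounded.

Hence there is an arrow $B\xrightarrow{g}C$ such that $\chi\circ g_*$ takes a single value $i$ on $F$. Put $y:=\cat D_{g\circ h_i}(x)\in\cat D_{X_i}$. For every $f\in F_i$ we get
$$
c(\cat D_f(y))=\chi(g\circ h_i\circ f)=i,
$$
and therefore $\cat D_f(y)\in Z_i$. This contradicts the choice of $F_i$.
\end{proof}

\subsection{K\H{o}nig implies Ramsey}

For this direction Hadek uses the diagram of all bad colorings. That diagram may be infinite, even if only $s$-bounded colorings are admitted. We keep the bound by choosing one bad coloring for each object and passing to a limit of their sets of patterns.

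\begin{prop}[K\H{o}nig $\Rightarrow$ Ramsey]
\label{prop:necessary}
Suppose that every compact diagram $\cat D$ of shape $\cat C\op$ with $|\cat D_X|\leq s(X)$ for all $X$ has a solution. Then $\cat C$ is confluent and $s$-Ramsey.
\end{prop}

\begin{proof}
Confluence follows as in \cite[Proposition~2.7]{Hadek}. If connected objects $A_0,A_1$ have no arrows to a common object, let $\cat D_X=\{i\}$ when there is an arrow $A_i\to X$, and $\cat D_X=\{0,1\}$ when there is none from either object. With inclusions as maps, this is a diagram obeying the bound. A solution would be constant along zigzags, which is impossible.

Now suppose that $A,B,F,N$ have no witness. Then $F\neq\emptyset$, since otherwise $B$ is a witness. So the set $O$ of objects connected to $A$ contains $B$. For every $C\in O$ choose an $s$-bounded coloring $\hom(A,C)\xrightarrow{\chi_C}N$ such that no element of $\Pat_B(\chi_C)$ is constant on $F$. By confluence, the sets
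$$
O_X:=\{C\in O\mid\hom(X,C)\neq\emptyset\}\qquad(X\in O)
$$
have the finite intersection property. Fix an ultrafilter on $O$ containing all of them; the words `almost all' refer to this ultrafilter.

For $X\in O$, let $\cat D_X$ be the set of all $p\in N^{\hom(A,X)}$ such that, for every finite $G\subseteq\hom(A,X)$,
\begin{equation}
\label{eq:limit}
p\text{ agrees on }G\text{ with an element of }\Pat_X(\chi_C)\text{ for almost all }C.
\end{equation}
For $X\xrightarrow{h}Y$ put $\cat D_h(p):=p\circ h_*$. Outside $O$, let $\cat D$ consist of single points. We check that the hypothesis applies to $\cat D$.

\emph{Each $\cat D_X$ is compact and nonempty.} For fixed $G$, condition \eqref{eq:limit} depends only on $p|_G$. So $\cat D_X$ is closed in the product topology. For $C\in O_X$ choose $p_C\in\Pat_X(\chi_C)$, and let $p(f)$ be the color which equals $p_C(f)$ for almost all $C$. Then $p\in\cat D_X$.

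\emph{The maps are well defined.} Let $p\in\cat D_Y$, let $X\xrightarrow{h}Y$ and let $G\subseteq\hom(A,X)$ be finite. For almost all $C$, the map $p$ agrees with some $\chi_C\circ g_*$ on $h_*(G)$, and then $p\circ h_*$ agrees with $\chi_C\circ(g\circ h)_*$ on $G$. So $\cat D_h(p)\in\cat D_X$. Continuity and functoriality are clear.

\emph{The bound holds.} Suppose that $s(X)$ is finite and that $\cat D_X$ has $s(X)+1$ distinct elements. They remain distinct on some finite set $G$. For almost all $C$, each of them agrees on $G$ with an element of $\Pat_X(\chi_C)$. This is impossible, as $\chi_C$ is $s$-bounded.

So $\cat D$ has a solution $(p_X)$. For every $f\in F$ we obtain
$$
p_B(f)=\cat D_f(p_B)(\id_A)=p_A(\id_A),
$$
so $p_B$ is constant on $F$. By \eqref{eq:limit} with $G=F$, an element of some $\Pat_B(\chi_C)$ is constant on $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bounds}]
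In Theorem~\ref{thm:bounds}, the implication $1\Rightarrow2$ is Proposition~\ref{prop:necessary}, $2\Rightarrow3$ is trivial, and $3\Rightarrow1$ is Proposition~\ref{prop:sufficient}. The diagrams of finite nonempty sets are exactly the compact diagrams obeying some finite bound, so Theorem~\ref{thm:main} follows.
\end{proof}

\section{The Complexity of the K\H{o}nig Property}
\label{sec:complexity}

We regard a category as a first-order structure whose elements are the arrows, with composition as a ternary relation. Objects are identified with their identity arrows.

The finitary Ramsey property can be expressed in this language using countable conjunctions and disjunctions. Indeed, by compactness of $N^{\hom(A,C)}$, an object $C$ is a witness if and only if there are finitely many arrows $g_1,\dots,g_k:B\to C$ such that every $N$-coloring of the finite set $\bigcup_j(g_j)_*(F)$ is constant on one of the sets $(g_j)_*(F)$. Theorem~\ref{thm:complexity} excludes any such description of the K\H{o}nig property. All three of its parts come from a single construction.

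\subsection{Categories from compact sets}

Let $\Nbar=\NN\cup\{\infty\}$ be the one-point compactification of $\NN$. Fix a set $I$ and a closed set $K\subseteq\Nbar^I$. Let $P$ be the directed poset of finitely supported functions $u:I\to\NN$, ordered pointwise, and let $e_i\in P$ be the indicator function of $i\in I$. A point $x\in\Nbar^I$ is \emph{$u$-finite} if $x_i<\infty$ whenever $u_i>0$. In this case put
$$
m_u(x):=\prod_{u_i>0}(x_i!)^{u_i}.
$$
Let $H_u$ be the additive group of all locally constant functions $f:K\to\QQ$ such that
$$
m_u(x)f(x)\in\ZZ\quad\text{for all $u$-finite }x\in K.
$$
If $u\leq v$, then every $v$-finite point $x$ is $u$-finite and $m_u(x)$ divides $m_v(x)$. Hence $H_u\subseteq H_v$.

\begin{defin}
The category $\cat C_K$ has the elements of $P$ as objects. Its arrows from $u$ to $v$ are the triples $(u,f,v)$ with $u\leq v$ and $f\in H_v$. They compose by
$$
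(v,g,w)\circ(u,f,v):=(u,f+g,w).
$$
\end{defin}

Every arrow of $\cat C_K$ is a monomorphism, and any two objects have arrows to a common object. Two arrows $(u,f,v)$ and $(u,g,w)$ are amalgamated by $(v,g,v+w)$ and $(w,f,v+w)$. This will account for the last sentence of Theorem~\ref{thm:complexity}.

\begin{prop}
\label{prop:coding}
The category $\cat C_K$ is K\H{o}nig if and only if $K\cap\NN^I=\emptyset$.
\end{prop}

\begin{proof}
First let $x\in K\cap\NN^I$. The groups $Q_u:=m_u(x)^{-1}\ZZ$ increase with $u$, and $f(x)\in Q_u$ for all $f\in H_u$. Define a diagram by
\begin{align*}
\cat D_u&:=\{c:Q_u\to\{0,1\}\mid c(q+1)\neq c(q)\text{ for all }q\in Q_u\},\\
\cat D_{(u,f,v)}(c)&:=\big(q\mapsto c(q+f(x))\big).
\end{align*}
The set $\cat D_u$ has exactly $2^{m_u(x)}$ elements. The constant function $1$ lies in $H_0$, and the arrow $(0,1,0)$ acts on $\cat D_0$ without a fixed point. So $\cat D$ has no solution.

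Conversely, assume that $K\cap\NN^I=\emptyset$ and let $\cat D$ be a diagram of finite nonempty sets. For $u\leq v$ write $\pi_{uv}:=\cat D_{(u,0,v)}$. The abelian group $H_v$ acts on $\cat D_v$ by $f\cdot d:=\cat D_{(v,f,v)}(d)$. For $d\in\cat D_v$, functoriality gives
\begin{align}
\cat D_{(u,f,v)}(d)&=\pi_{uv}(f\cdot d)&&\text{if }f\in H_v,\label{eq:factor}\\
\pi_{uv}(f\cdot d)&=f\cdot\pi_{uv}(d)&&\text{if }f\in H_u.\label{eq:equivariant}
\end{align}
The directed poset $P$ is confluent and trivially Ramsey. So there are elements $d_u\in\cat D_u$ with $\pi_{uv}(d_v)=d_u$ for all $u\leq v$. By \eqref{eq:factor}, they form a solution of $\cat D$ provided that $H_u$ fixes $d_u$ for every $u$.

Fix $u\in P$ and $f\in H_u$, and put $b_i:=|\cat D_{u+e_i}|$. Every point of $K$ has an infinite coordinate, so the clopen sets $\{x\in K\mid x_i\geq b_i\}$ cover $K$. By compactness there are a finite set $J\subseteq I$ and a partition of $K$ into clopen sets $W_i$, $i\in J$, such that $x_i\geq b_i$ on $W_i$. Let $f_i$ be equal to $f$ on $W_i$ and to $0$ elsewhere. Then $f_i\in H_u$ and $f=\sum_{i\in J}f_i$.

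Moreover $f_i/b_i!\in H_{u+e_i}$, because for every $(u+e_i)$-finite $x\in W_i$ we have
$$
m_{u+e_i}(x)\,\frac{f_i(x)}{b_i!}=\frac{x_i!}{b_i!}\cdot m_u(x)f(x)\in\ZZ.
$$
So $f_i$ acts on $\cat D_{u+e_i}$ as the $b_i!$-th power of a permutation of $b_i$ points, which is the identity. By \eqref{eq:equivariant},
$$
f_i\cdot d_u=\pi_{u,u+e_i}(f_i\cdot d_{u+e_i})=\pi_{u,u+e_i}(d_{u+e_i})=d_u.
$$
Every $f_i$ fixes $d_u$, and hence so does $f$.
\end{proof}

\subsection{Three choices of the compact set}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}, part 1]
For a set $I$, let $K(I)$ consist of those $x\in\Nbar^I$ which take each finite value at most once. This set is closed, since each condition $x_i=x_j=n$ with $n\in\NN$ is open. Its points in $\NN^I$ are the injections $I\to\NN$. By Proposition~\ref{prop:coding}, the category $\cat C_{K(I)}$ is K\H{o}nig if and only if $I$ is uncountable. We show that $\cat C_{K(I)}$ and $\cat C_{K(I')}$ are $L_{\infty,\omega}$-equivalent for all infinite sets $I,I'$.

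For finite $S\subseteq I$, the projection $K(I)\to K(S)$ is surjective, because points can be extended by the value $\infty$. So pulling back functions is injective. If $u$ is supported in $S$, then $u$-finiteness and $m_u$ depend only on the coordinates in $S$, so a locally constant function on $K(S)$ lies in $H_u$ if and only if its pullback does. This identifies $\cat C_{K(S)}$ with a subcategory of $\cat C_{K(I)}$, and these subcategories increase with $S$.

Their union is $\cat C_{K(I)}$. Indeed, given a locally constant function $f$ on $K(I)$, cover $K(I)$ by finitely many basic open sets on which $f$ is constant. If a finite set $S$ contains all coordinates that they involve, then $f$ factors through $K(S)$. The induced function is locally constant, since a continuous surjection of compact Hausdorff spaces is a quotient map.

A bijection between finite sets $S\subseteq I$ and $S'\subseteq I'$ induces an isomorphism $\cat C_{K(S)}\to\cat C_{K(S')}$, and extending the bijection extends the isomorphism. As $I$ and $I'$ are infinite, any further arrow on either side can be covered by such an extension. These isomorphisms therefore form a back-and-forth system, and structures related by such a system satisfy the same sentences of $L_{\infty,\omega}$ \cite{Karp}.
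\end{proof}

For part 2, we code countably infinite categories by their composition relations on the set of arrows $\NN$. The codes form a Borel subset of $2^{\NN^3}$, and completeness refers to Borel reductions. We use the classical fact that the trees $T\subseteq\NN^{<\NN}$ without an infinite branch form a complete coanalytic set \cite[Theorem~27.1]{Kechris}.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}, part 2]
A diagram of finite sets over a countable category can be coded by an element of $\NN^\NN$. By compactness, it has no solution if and only if finitely many of the equations $\cat D_f(x_Y)=x_X$ are already unsatisfiable. Hence the pairs consisting of a category and an unsolvable diagram of finite nonempty sets over it form a Borel set. Its projection is analytic, so being K\H{o}nig is coanalytic.

For $t\in\NN^{<\NN}$ let $[t]$ be the clopen set of points of $\Nbar^\NN$ which extend $t$. For a tree $T$ put
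$$
K_T:=\Nbar^\NN\setminus\bigcup_{t\notin T}[t].
$$
Then $K_T\cap\NN^\NN$ is the set of infinite branches of $T$. By Proposition~\ref{prop:coding}, the category $\cat C_{K_T}$ is K\H{o}nig if and only if $T$ has no infinite branch. It remains to find a code for it which is a Borel function of $T$.

For an open set $V\subseteq\Nbar^\NN$, the condition $K_T\cap V=\emptyset$ is Borel in $T$. This is because $V$ is a countable union of clopen sets, and a clopen set misses $K_T$ if and only if it is covered by finitely many sets $[t]$ with $t\notin T$.

Let $L$ be the set of locally constant functions $\Nbar^\NN\to\QQ$. The space $\Nbar^\NN$ is compact, metrizable and zero-dimensional, so $L$ is countable and every locally constant function $K_T\to\QQ$ extends to an element of $L$. For $f,g\in L$ and $v\in P$, the sets
$$
\{x\mid f(x)\neq g(x)\}\quad\text{and}\quad
\{x\mid x\text{ is $v$-finite and }m_v(x)f(x)\notin\ZZ\}
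$$
are open. Hence the conditions $f|_{K_T}=g|_{K_T}$ and $f|_{K_T}\in H_v$ are Borel in $T$. Now fix a list of all triples $(u,f,v)$ with $u\leq v$ and $f\in L$. Given $T$, keep those which represent an arrow of $\cat C_{K_T}$ not represented earlier in the list. This enumerates the arrows of $\cat C_{K_T}$ by $\NN$, and the resulting composition relation is a Borel function of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}, part 3]
Let $I=\RR\setminus\{0\}$ and let $K$ consist of those $x\in\Nbar^I$ for which every set $\{r\in I\mid x_r=n\}$, $n\in\NN$, is linearly independent over $\QQ$. A failure of this condition is witnessed by finitely many coordinates with a finite value, so $K$ is closed. It meets $\NN^I$ if and only if $\RR\setminus\{0\}$ is a countable union of $\QQ$-linearly independent sets. By a theorem of Erd\H{o}s and Kakutani \cite{EK}, the latter statement is equivalent to the continuum hypothesis. Now apply Proposition~\ref{prop:coding}.
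\end{proof}

\section{Coherent Diagrams}
\label{sec:coherent}

We deduce Theorem~\ref{thm:coherent} from the case $s\equiv\infty$ of Theorem~\ref{thm:bounds}. Infinite compact spaces enter the argument even when $\cat C$ is locally finite.

\subsection{From slices to sections}

Write $\Ner\cat C$ for the nerve of $\cat C$. For an object $X$, let $\cat C/X$ be the category of arrows with target $X$, and let $q_X:\Ner(\cat C/X)\to\Ner\cat C$ be the forgetful map.

\begin{lem}
\label{lem:slices}
Let $\cat C$ be confluent and finitarily Ramsey. Let $E\xrightarrow{p}\Ner\cat C$ be a map of simplicial sets such that every simplex of $\Ner\cat C$ has finitely many preimages. If every $q_X$ lifts along $p$, then $p$ has a section.
\end{lem}

\begin{proof}
Let $\cat L_X$ be the nonempty set of lifts of $q_X$. It is a subset of the product of the finite sets $p^{-1}(q_X(\rho))$, where $\rho$ ranges over the simplices of $\Ner(\cat C/X)$. It is closed, because each compatibility with a face or degeneracy involves two coordinates. An arrow $X\xrightarrow{h}Y$ induces a functor $\cat C/X\to\cat C/Y$ over $\cat C$, and precomposition with it is a continuous map $\cat L_Y\to\cat L_X$. So $\cat L$ is a compact diagram, and by Theorem~\ref{thm:bounds} it has a solution $(\sigma_X)$.

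Let $\tau=(X_0\to\dots\to X_n)$ be a simplex of $\Ner\cat C$. The simplices of $\Ner(\cat C/Y)$ over $\tau$ are the pairs $(\tau,h)$ with $X_n\xrightarrow{h}Y$. Since $(\sigma_X)$ is a solution,
$$
\sigma_Y(\tau,h)=\sigma_{X_n}(\tau,\id_{X_n}).
$$
Call this simplex $\sigma(\tau)$. Then $\sigma\circ q_Y=\sigma_Y$ for every $Y$. Every simplex of $\Ner\cat C$ is in the image of some $q_Y$, so $\sigma$ is a simplicial map and $p\circ\sigma=\id$.
\end{proof}

\subsection{Homotopy limits}

A \emph{homotopy coherent diagram} $\cat D$ is a functor from $\Ner\cat C\op$ to the $\infty$-category of spaces, and $\holim\cat D$ is its limit. We use the following standard facts from \cite{HTT}.
\begin{itemize}
\item[(a)] The diagram $\cat D$ corresponds to a right fibration $E\xrightarrow{p}\Ner\cat C$ whose fiber over $X$ is equivalent to $\cat D_X$. The space of sections of $p$ is equivalent to $\holim\cat D$ (Theorem~2.2.1.2 and Corollary~3.3.3.4).
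\item[(b)] For a simplicial set $S$ over $\Ner\cat C$, the simplicial set $\Gamma(S)$ of its lifts to $E$ is a Kan complex. For $S'\subseteq S$, the restriction $\Gamma(S)\to\Gamma(S')$ is a Kan fibration. It is a trivial fibration if the inclusion is right anodyne, which is the case for the inclusion of a terminal object into the nerve of a category (Sections~2.1 and~4.1).
\item[(c)] Every right fibration has a fiberwise deformation retract which is a \emph{minimal} right fibration. Minimality means that for every simplex $\Delta^n\to\Ner\cat C$, each connected component of each fiber of $\Gamma(\Delta^n)\to\Gamma(\partial\Delta^n)$ has only one vertex (Section~2.3.3).
\end{itemize}
Spaces with finite homotopy, among which we count the empty space, are closed under homotopy pullbacks by the long exact sequence of homotopy groups.

\begin{prop}
\label{prop:coherent}
Let $\cat C$ be confluent and finitarily Ramsey, and let $\cat D$ be a homotopy coherent diagram of nonempty spaces with finite homotopy. Then $\holim\cat D$ is nonempty.
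\end{prop}

\begin{proof}
By (a) and (c), it suffices to find a section of a minimal right fibration $E\xrightarrow{p}\Ner\cat C$ whose fibers are nonempty and have finite homotopy. We verify the assumptions of Lemma~\ref{lem:slices}.

The object $\id_X$ is terminal in $\cat C/X$ and the fiber over $X$ is nonempty. So $q_X$ lifts by (b).

Again by (b), for each simplex $\Delta^n\to\Ner\cat C$ the space $\Gamma(\Delta^n)$ is equivalent to the fiber over the last vertex, so it has finite homotopy. If $S$ arises from $S'$ by attaching an $n$-simplex, then
$$
\Gamma(S)=\Gamma(S')\times_{\Gamma(\partial\Delta^n)}\Gamma(\Delta^n)
$$
is a homotopy pullback. By induction on the dimension and on the number of nondegenerate simplices, $\Gamma(S)$ has finite homotopy for every finite simplicial set $S$ over $\Ner\cat C$. Consequently the fibers of $\Gamma(\Delta^n)\to\Gamma(\partial\Delta^n)$ have finitely many components, and by minimality they have finitely many vertices. In other words, an $n$-simplex of $\Ner\cat C$ has only finitely many lifts with a prescribed boundary. By induction on $n$, it has only finitely many lifts.
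\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Ramsey categories are finitarily Ramsey, so one direction is Proposition~\ref{prop:coherent}. For the other, finite sets are spaces with finite homotopy, and the homotopy limit of a diagram of sets is its limit. So $\cat C$ is K\H{o}nig and Theorem~\ref{thm:hadek} applies.
\end{proof}

For example, over a confluent Ramsey category, every Grothendieck fibration whose fibers are nonempty finite groupoids has a section. The case of discrete fibers is Hadek's statement on precompact expansions \cite[Section~4.1]{Hadek}. Proposition~\ref{prop:coherent} also determines the homotopy groups of the space of solutions.

\begin{cor}
Let $\cat C$ be confluent and finitarily Ramsey, and let $\cat D$ be a homotopy coherent diagram of spaces with finite homotopy. Then the canonical maps
$$
\pi_0(\holim\cat D)\to\lim_X\pi_0(\cat D_X)
\quad\text{and}\quad
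\pi_n(\holim\cat D,x)\to\lim_X\pi_n(\cat D_X,x_X)
$$
are bijective, for all $n\geq1$ and all $x\in\holim\cat D$.
\end{cor}

\begin{proof}
An element of $\lim_X\pi_0(\cat D_X)$ selects a diagram of connected components. Its homotopy limit is nonempty by Proposition~\ref{prop:coherent}, so the first map is surjective. Suppose that $x,y\in\holim\cat D$ have the same image. The space of paths from $x$ to $y$ is the homotopy limit of the spaces of paths from $x_X$ to $y_X$. These are nonempty and have finite homotopy, so there is a path from $x$ to $y$, and the first map is injective. For the second map, apply the first statement to the diagram of $n$-fold loop spaces at $x$.
\end{proof}

\begin{rem}
For categories which are not locally finite, Proposition~\ref{prop:coherent} gives only a sufficient condition. It cannot be weakened to the bounded Ramsey property. The divisible group $\QQ/\ZZ$ is K\H{o}nig by Example~\ref{ex:groups}. The surjection $\QQ/2\ZZ\to\QQ/\ZZ$ is a fibration whose fiber is the group of order two. It has no section, since the divisible group $\QQ/2\ZZ$ has no direct summand of order two.
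\end{rem}

\end{document}
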